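\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CP}{\mathcal P}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\CCP}{\mathcal{CP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Convexity of Farey graphs]{A short proof of the convexity of Farey graphs in diagonal pants graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aramayona, Lecuire, Parlier and Shackleton that the stratum of a multicurve of deficiency one is convex in the diagonal pants graph and totally geodesic in the cubical pants graph. The argument follows a path two edges at a time, and rests on counting intersection points.
\end{abstract}

\maketitle

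\section{Introduction}

Let $S$ be a connected orientable surface of finite type, without boundary, and with $\chi(S)<0$. Its \emph{pants graph} $\CP(S)$ records the pants decompositions of $S$ and the elementary moves between them. Allowing several disjoint moves at once gives the \emph{diagonal pants graph} $\DP(S)$ and the \emph{cubical pants graph} $\CCP(S)$; definitions are in Section \ref{sec:prelim}. In each graph, the decompositions containing a multicurve $C$ span a \emph{stratum}, denoted by $\CP_C(S)$, $\DP_C(S)$ or $\CCP_C(S)$.

By a theorem of Brock \cite{Brock}, these graphs are coarse models for the Weil-Petersson metric, whose completion has convex strata. One therefore asks whether the combinatorial strata are convex too. Aramayona, Parlier and Shackleton \cite{APS} showed that $\CP_C(S)$ is totally geodesic when $C$ has \emph{deficiency} $1$, meaning that it is one curve short of a pants decomposition. The stratum is then a Farey graph. Taylor and Zupan \cite{TZ} extended this to products of Farey graphs in $\CP(S)$.

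The graphs $\DP(S)$ and $\CCP(S)$ were studied by Aramayona, Lecuire, Parlier and Shackleton \cite{ALPS}. Their results on punctured spheres and on subsurfaces of full genus come quickly from forgetting punctures, and we do not revisit them. Our subject is the theorem that takes most of the work in their paper:

\begin{theorem}[{\cite[Theorem 1.3]{ALPS}}]\label{thm:main}
For every multicurve $C\subset S$ of deficiency $1$:
\begin{enumerate}
\item the stratum $\DP_C(S)$ is convex in $\DP(S)$;
\item the stratum $\CCP_C(S)$ is totally geodesic in $\CCP(S)$.
\end{enumerate}
\end{theorem}

We will deduce it from the following estimate, in which $d_F$ is the distance in the Farey graph of $F$.

\begin{theorem}\label{thm:paths}
Let $F\subset S$ be a subsurface of complexity $1$, and let $P_0,\dots,P_n$ be a path in $\DP(S)$ such that $P_0$ and $P_n$ contain $\partial F$. Let $x\in P_0$ and $y\in P_n$ be the curves that lie in $F$. Then $d_F(x,y)\le n$. If some $P_k$ does not contain $\partial F$, then $d_F(x,y)\le n-2$.
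\end{theorem}

This includes Theorem 4.7 of \cite{ALPS}, whose conclusion is $d_F(x,y)<n$.

As in \cite{APS,ALPS,TZ}, we use the subsurface projection of Masur and Minsky \cite{MM}. The idea of looking two moves ahead comes from Theorem 2 of \cite{APS}. There and in \cite{ALPS}, a path is projected by advancing either one or two edges, according to how the next move meets $F$. This leads to a branching induction, separate arguments for tori and spheres, and an inspection of the possible configurations of two arcs.

The simplification here is to advance two edges \emph{every} time. Given three consecutive vertices $P,P',P''$, we compare an arc of $P$ in $F$ with the arcs of $P'\cap P''$. Since a curve of $P$ crosses $P'$ at most twice, a count shows that one of these arcs projects within distance $2$ of the given one. No configurations have to be classified, and one induction serves both types of $F$. The parity of $n$ causes no loss, because the projection is stationary at the start of the path. The proof uses only standard facts about curves on surfaces.

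\section{Preliminaries}\label{sec:prelim}

Fix a complete hyperbolic metric of finite area on $S$. A \emph{curve} is an essential simple closed curve, always represented by its geodesic, so that any two curves are in minimal position. A \emph{multicurve} is a set of disjoint curves, and a \emph{pants decomposition} is a maximal multicurve. A \emph{subsurface of complexity $1$} is a component of the complement of a multicurve that is a one-holed torus or a four-holed sphere. Any two curves in such a subsurface intersect.

\subsection{Graphs of pants decompositions}
Deleting a curve $\alpha$ from a pants decomposition leaves one complementary component $X$ of complexity $1$. An \emph{elementary move} with \emph{support} $X$ replaces $\alpha$ by a curve in $X$ that crosses it once if $X$ is a torus, and twice if $X$ is a sphere. These moves are the edges of $\CP(S)$, each of length $1$. In $\DP(S)$ and $\CCP(S)$, two decompositions are adjacent if they differ by $k\ge1$ moves with pairwise disjoint supports. The edge has length $1$ in $\DP(S)$ and $\sqrt k$ in $\CCP(S)$.

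A subgraph is \emph{convex} if any two of its vertices are joined within it by some geodesic of the ambient graph. It is \emph{totally geodesic} if it contains every geodesic between them.

Suppose that $P$ and $P'$ are adjacent in $\DP(S)$. A curve of $P$ can cross no curve of $P'$ other than its own replacement, and each component of $S\setminus(P\cap P')$ is a support or a pair of pants. Hence:
\begin{itemize}
\item[(A)] each curve of $P$ crosses $P'$ at most twice in total;
\item[(B)] no component of $S\setminus (P\cap P')$ contains two disjoint curves.
\end{itemize}

\subsection{Slopes}
From now on, $F$ is a subsurface of complexity $1$, and $\partial F$ is the multicurve formed by its frontier. Its ends are called \emph{holes}. Each hole is either a puncture of $S$ or one side of a curve of $\partial F$.

The curves in $F$ are parametrized by slopes in $\BQ\cup\{1/0\}$; see \cite[Chapters 1 and 2]{FM}. For slopes in lowest terms, put $\Delta(p/q,r/s)=|ps-qr|$. The intersection number $i(u,v)$ equals $\Delta(u,v)$ if $F$ is a torus, and $2\Delta(u,v)$ if $F$ is a sphere. The \emph{Farey graph} of $F$ joins $u$ to $v$ when $\Delta(u,v)=1$, that is, when they differ by an elementary move.

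The four-holed sphere is the quotient of $\BR^2\setminus\BZ^2$ by the maps $z\mapsto \pm z+w$ with $w\in2\BZ^2$. Its holes are thus indexed by $(\BZ/2\BZ)^2$, and the curve of slope $p/q$ splits them into two pairs of the form $\{h,h+(p,q)\}$. In particular, \emph{if $u$ and $v$ split the holes in the same way, then $\Delta(u,v)$ is even.}

\subsection{Subsurface projections}
A \emph{piece} of a multicurve $M$ is a component of $M\cap F$. It is either a curve or an essential arc. An arc is a \emph{wave} if both its ends are at one hole, and a \emph{seam} otherwise; a torus contains no seams.

For each piece $a$, exactly one curve $\hat a$ in $F$ does not cross $a$. Up to isotopy it is obtained as follows.
\begin{itemize}
\item If $a$ is a curve, then $\hat a=a$.
\item If $a$ is a wave, then $\hat a$ is one copy of $a$, closed up by an arc running along the hole.
\item If $a$ is a seam, then $\hat a$ is two parallel copies of $a$, joined by an arc around each of its two holes. It separates these holes from the other two.
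\end{itemize}
The \emph{projection} of $M$ is the set $\pi(M)=\{\hat a: a\text{ is a piece of }M\}$. If $M$ contains a curve $x\subset F$, then no piece of $M$ crosses $x$, and so $\pi(M)=\{x\}$. A pants decomposition containing $\partial F$ has exactly one piece, which is a curve.

\section{Two edges at a time: proofs of Theorems \ref{thm:main} and \ref{thm:paths}}

\subsection{Preliminary lemmas}
We first determine when two pieces with few crossings can have distant projections. The cases of the next lemma with $\Delta\le4$ appear in \cite[Lemmas 4.2 and 4.5]{ALPS}, and the count at the holes is used for disjoint arcs in \cite[Lemma 3.1]{TZ}.

\begin{lemma}\label{lem:pieces}
Let $a$ and $b$ be pieces of two multicurves, crossing at most twice. If $d_F(\hat a,\hat b)>2$, then $a$ and $b$ are seams that cross exactly twice and have exactly one hole in common.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(\hat a,\hat b)$, which is positive. After applying an element of $\mathrm{SL}(2,\BZ)$, the two slopes are $1/0$ and $p/\Delta$. If $\Delta\in\{1,2,3,4,6\}$, the only units modulo $\Delta$ are $\pm1$. Then $p=k\Delta\pm1$ for some integer $k$, and $k/1$ is adjacent to both slopes, contrary to the hypothesis. So
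\begin{equation}\label{eq:five}
\Delta=5\quad\text{or}\quad\Delta\ge7.
\end{equation}

Let $c\le2$ be the number of crossings of $a$ and $b$, and let $e$ be the number of holes at which both have an end. Put $m(a)=2$ if $a$ is a seam and $m(a)=1$ otherwise, and likewise for $b$. We claim that
\begin{equation}\label{eq:count}
i(\hat a,\hat b)\le m(a)\,m(b)\,c+2e.
\end{equation}
Choose annular neighborhoods of the holes that meet $a$ and $b$ in disjoint radial segments. Outside these annuli, draw $\hat a$ and $\hat b$ as $m(a)$ copies of $a$ and $m(b)$ copies of $b$. This gives $m(a)m(b)c$ crossings. In the annulus of a common hole, each of $\hat a$ and $\hat b$ consists of two radial segments joined by a circular arc. Draw the circular arc of $\hat a$ nearer to the hole than that of $\hat b$. The only possible crossings there are between the two radial segments of $\hat a$ and the circular arc of $\hat b$, so there are at most two. The other annuli contain no crossings, and \eqref{eq:count} follows.

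If $F$ is a torus, \eqref{eq:count} gives $\Delta\le2+2$. If $F$ is a sphere and $a,b$ are not both seams, then $e\le 1$ and \eqref{eq:count} gives $2\Delta\le4+2$. Both contradict \eqref{eq:five}. Thus $a$ and $b$ are seams, and $\Delta\le 2c+e\le6$. It follows that $\Delta=5$, $c=2$ and $e\ge1$. If $e=2$, then $\hat a$ and $\hat b$ would split the holes in the same way, and $\Delta$ would be even. Hence $e=1$.
\end{proof}

Next, we look at the curves that stay fixed along an edge.

\begin{lemma}\label{lem:fixed}
Let $P,P'$ be adjacent in $\DP(S)$, and let $M=P\cap P'$.
\begin{enumerate}
\item If $M$ has no piece, then $\partial F\subset M$.
\item If the only piece of $M$ is a seam $b$, and $\rho\in\partial F$ borders a hole at which $b$ does not end, then $\rho\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), let $\rho$ be any curve of $\partial F$. In both cases $F\setminus M$ is connected and contains a curve $x$: take any curve of $F$ in (1), and $\hat b$ in (2). Also, $\rho$ borders a hole at which no piece of $M$ ends, so $M$ does not cross $\rho$. If $\rho\notin M$, then $\rho$ lies in the same component of $S\setminus M$ as $F\setminus M$. This component contains the disjoint curves $\rho$ and $x$, contradicting (B).
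\end{proof}

The two lemmas combine to give the main step.

\begin{lemma}\label{lem:two}
Let $P,P',P''$ be a path in $\DP(S)$ with $\partial F\not\subset P'$. For every $u\in\pi(P)$ there is $v\in\pi(P'')$ with $d_F(u,v)\le2$.
\end{lemma}

\begin{proof}
Write $u=\hat a$, where $a$ is a piece of a curve $\alpha\in P$, and put $M=P'\cap P''$. By Lemma \ref{lem:fixed}(1), $M$ has at least one piece. Suppose that $d_F(\hat a,\hat b)>2$ for every piece $b$ of $M$.

By (A), the pieces of $M$ cross $a$ at most twice in total. By Lemma \ref{lem:pieces}, each of them crosses $a$ exactly twice. So $M$ has just one piece $b$. The same lemma says that $a$ and $b$ are seams, and that $a$ ends at a hole at which $b$ does not. There $\alpha$ crosses a curve $\rho\in\partial F$, and $\rho\in M$ by Lemma \ref{lem:fixed}(2). Thus $\alpha$ crosses $P'$ twice inside $F$ and once more on $\partial F$, contradicting (A).

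Hence some $v\in\pi(M)\subset\pi(P'')$ satisfies $d_F(u,v)\le 2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:paths}}
Cut the path at the vertices that contain $\partial F$. By the triangle inequality, it is enough to treat two kinds of path: a single edge, and a path with $n\ge2$ in which only $P_0$ and $P_n$ contain $\partial F$.

For a single edge, either $x=y$, or $F$ is a component of $S\setminus(P_0\cap P_1)$ and so is the support of a move. Thus $d_F(x,y)\le1$.

Consider a path of the second kind. By Lemma \ref{lem:fixed}(1), any two consecutive vertices share a piece. The only piece of $P_0$ is $x$, so $x\in P_1$ and $\pi(P_1)=\{x\}$. Likewise $\pi(P_{n-1})=\{y\}$. Since $P_2$ shares a piece with $P_1$, we also have $x\in\pi(P_2)$.

Choose $j\in\{1,2\}$ so that $n-1-j$ is even; note that $j\le n-1$. Start from $x\in\pi(P_j)$ and apply Lemma \ref{lem:two} successively to reach $P_{j+2},P_{j+4},\dots,P_{n-1}$. This produces an element of $\pi(P_{n-1})=\{y\}$ at distance at most $n-1-j$ from $x$. Therefore $d_F(x,y)\le n-2$. \qed

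\subsection{Proof of Theorem \ref{thm:main}}
Let $F$ be the component of $S\setminus C$ of complexity $1$, so that $\partial F\subset C$. In either graph, the stratum of $C$ is a copy of the Farey graph of $F$ with edges of length $1$. Take two of its vertices $P=C\cup\{x\}$ and $Q=C\cup\{y\}$, and put $d=d_F(x,y)$. The stratum contains a path of length $d$ from $P$ to $Q$. By Theorem \ref{thm:paths}, no path from $P$ to $Q$ in $\DP(S)$ is shorter. This proves (1).

Now let $P=P_0,\dots,P_n=Q$ be a geodesic in $\CCP(S)$, of length $\ell$. It is also a path in $\DP(S)$, and its edges have length at least $1$, so
\[
d\le n\le\ell\le d.
\]
Since $\ell=n$, every edge is a single elementary move. Since $n=d$, Theorem \ref{thm:paths} shows that every $P_k$ contains $\partial F$. The curve of $P_k$ in $F$ then moves by at most $1$ at each step, and it covers distance $n$ in $n$ steps. So every move changes this curve, and no move changes $C$. This proves (2). \qed

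\section{Consequences}

A geodesic in $\CP(S)$ between vertices of the stratum also satisfies $n=d$ and consists of single moves. The last argument therefore recovers the theorem of \cite{APS} as well. Theorem \ref{thm:paths} also gives the convex product regions of \cite[Proposition 5.1]{ALPS}, in the same way as in that paper.

\begin{corollary}
Suppose that the complement of a multicurve $D$ consists of pairs of pants and of subsurfaces $F_1,\dots,F_r$ of complexity $1$. Then $\DP_D(S)$ is convex in $\DP(S)$. Moreover, $\DP(S)$ contains an isometric copy of $\BZ^r$ with the $\ell^\infty$ metric.
\end{corollary}

\begin{proof}
Let $P,Q\in\DP_D(S)$ have curves $x_i,y_i$ in $F_i$. By Theorem \ref{thm:paths}, their distance is at least $\max_i d_{F_i}(x_i,y_i)$. Following geodesics in the $r$ Farey graphs simultaneously gives a path of this length in $\DP_D(S)$. For the last assertion, choose a bi-infinite geodesic in each Farey graph.
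\end{proof}

\end{document}
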